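\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title[Schinzel's trinomial conjecture]{A refined $abc$-conjecture implies Schinzel's trinomial conjecture in prime degree and for almost all coprime exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schinzel conjectured that a trinomial of large degree with coprime exponents is irreducible over a given number field unless it has a linear or quadratic factor, whatever its coefficients. Assuming the $abc$-conjecture with a square-root error term, we prove this in prime degree and for a set of coprime exponents of density one. The main step is unconditional: in these cases, a factor of intermediate degree produces an $abc$ triple with a large excess.
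\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, and let
\[T(x)=x^n+ax^m+b,\qquad a,b\in K^*,\qquad \gcd(m,n)=1.\]
Passing to the reciprocal polynomial if necessary, we assume $1\le m\le n/2$. We put
\[\ell=n-m,\qquad t=(-1)^{\ell}a^n/b^{\ell}.\]
The number $t$ determines $T$ up to scaling of the variable. For every pair of exponents there are infinitely many $t$ for which $T$ has a linear or quadratic factor. Using Faltings' theorem, Schinzel \cite{Sch93} proved that for each pair $(n,m)$ outside a finite list, only finitely many other values of $t$ make $T$ reducible. He conjectured that these sporadic values are finite in number even when the exponents vary. For coprime exponents, his conjecture is the following.

\begin{conj}[Schinzel \cite{Sch93}]\label{conj:schinzel}
There is a constant $C(K)$ such that if $n\ge C(K)$, then $T$ is reducible over $K$ only if it has a factor of degree $1$ or $2$.
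\end{conj}

The difficulty is the uniformity in $a$ and $b$. For fixed rational coefficients, irreducibility has been studied in \cite{Selmer,Ljunggren,Sch65,FFK,SSS}, and the general results there need $n$ to exceed a bound depending on the coefficients. Small exponents with arbitrary coefficients are treated in \cite{Sch93,BU}. To our knowledge, Conjecture \ref{conj:schinzel} has not been established, even conditionally, for any infinite set of exponents.

Let $h$ be the absolute logarithmic Weil height. For $\tau\in K\setminus\{0,1\}$, define
\[\rad(\tau)=\frac1{[K:\Q]}\sum_{\tau\equiv0,1,\infty\ (\mathrm{mod}\ \mathfrak p)}\log N\mathfrak p,\qquad \ex(\tau)=h(\tau)-\rad(\tau).\]
The $abc$-conjecture for $K$ asserts that $\ex(\tau)\le\epsilon h(\tau)+O_{K,\epsilon}(1)$. We will assume the following stronger form.

\begin{conj}\label{conj:abc}
For every $\epsilon>0$, all but finitely many $\tau\in K\setminus\{0,1\}$ satisfy $\ex(\tau)\le\epsilon\sqrt{h(\tau)}$.
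\end{conj}

For $K=\Q$, this follows from Conjecture A of Robert, Stewart and Tenenbaum \cite{RST}, which predicts an excess of at most $O(\sqrt{h/\log h})$.

\begin{thm}\label{thm:main}
Assume Conjecture \ref{conj:abc} for $K$. There is a constant $C=C(K)$ with the following property. Suppose that $n\ge C$ and that at least one of these conditions holds:
\begin{enumerate}
\item[(a)] $n$ is prime;
\item[(b)] $m\ge n/\log n$, and the largest divisor of $m\ell$ composed of primes $p\le(\log n)^6$ is at most $n^{1/100}$;
\item[(c)] $|t|_v\ge1$ for every place $v\mid n$;
\item[(d)] $h(t)\ge Cn\log n$.
\end{enumerate}
Then $T$ is reducible over $K$ only if it has a factor of degree $1$ or $2$. If $T$ is separable, it has an irreducible factor of degree at least $n-2$.
\end{thm}

Conditions (a) and (b) place no restriction on the coefficients. Condition (b) holds for a proportion tending to $1$ of the coprime pairs with $2m\le n\le X$, because the logarithm of the $(\log X)^6$-smooth part of an integer up to $X$ has mean $O(\log\log X)$. Condition (c) holds whenever $a,b$ are algebraic integers and $a$ is prime to $n$.

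Schinzel had earlier asked whether every rational trinomial has an irreducible factor with a bounded number of terms (see \cite{Bremner}). Under Conjecture \ref{conj:abc}, the answer is yes for the trinomials covered by Theorem \ref{thm:main}.

We do not obtain the whole of Schinzel's conjecture. With coprime exponents, the case left open is that $n$ is composite, $(n,m)$ lies in the density zero set where (b) fails, $t$ vanishes at a place dividing $n$, and $h(t)<Cn\log n$. We do not treat exponents with a common factor.

Theorem \ref{thm:main} follows from an unconditional statement. Put
\[t_0=(-1)^m\frac{n^n}{m^m\ell^{\ell}},\qquad \tau=t/t_0,\qquad H=h(t)/n,\qquad L=\log n.\]
Up to a monomial in $a,b,n$ and a sign, $1-\tau$ is the discriminant of $T$.

\begin{thm}\label{thm:excess}
There are positive constants $c,C$, depending only on $K$, with the following property. Suppose that $n\ge C$, that one of \textup{(a)--(d)} holds, and that $T$ is separable and has a factor in $K[x]$ of degree $k$, where $3\le k\le n/2$. Then
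\[\ex(\tau)\ge ck(H+L)\qquad\text{and}\qquad \ex(\tau)\ge c\sqrt{h(\tau)}.\]
\end{thm}

This also has a consequence under the ordinary $abc$-conjecture.

\begin{cor}\label{cor:abc}
Assume the $abc$-conjecture for $K$, and let $\epsilon>0$. If $n$ is large in terms of $K$ and $\epsilon$, then every separable $T$ satisfying one of \textup{(a)--(d)} has an irreducible factor of degree at least $(1-\epsilon)n$.
\end{cor}

The roots of $T$ form a fibre of a Belyi map, and we apply $abc$ to the base point of this fibre, as Elkies does in \cite{Elkies}. A prime dividing $\tau-1$ exactly once gives a transposition in the Galois group (compare \cite{Osada}), so the two roots that collide at this prime belong to the same factor. The use of $abc$ to control Galois groups through primes of multiplicity one appears in \cite{GNT}. In \cite{Looper} it is made uniform by means of a lower bound for heights; the lower bound we need is that of Amoroso and David \cite{AD}.

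Our main task is to show that roots of different factors must collide often. For this we attach to a factor a divisor on the fourth fibre power of the Belyi map, and apply the Hodge index theorem of Faltings and Hriljac. Taking an even tensor power, as in Welch's bound \cite{Welch}, makes the main local terms positive however the factor is chosen.

\section{Preliminaries}

Implied constants depend only on $K$ unless stated otherwise, and $n$ is always large. For a place $v$ of a number field $M$, the absolute value $|\cdot|_v$ extends the usual one on $\Q$, and $\C_v$ is the completion of an algebraic closure of $M_v$. \emph{Every sum over places carries the weights $[M_v:\Q_v]/[M:\Q]$, which we omit from the notation.} Thus $h(x)=\sum_v\log^+|x|_v$. For finite $v$, we write $p$ for the residue characteristic, and define $N_v$ by $-\log|x|_v=N_v\ord_v(x)$. Set
\[\Lambda_v=\bigl|\log|t|_v\bigr|,\qquad \lambda_v=\log^+|\tau-1|_v^{-1}.\]
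By the product formula,
\begin{equation}\label{eq:sums}
\sum_{|t|_v<1}\Lambda_v=\sum_{|t|_v>1}\Lambda_v=nH,\qquad \sum_v\lambda_v\le h(\tau)+\log2.
\end{equation}

Let $F(y)=y^n/(1-y)^m$. This map has ramification index $n$ over $0$, and indices $m,\ell$ over $\infty$. Its only other critical point is $y_0=n/\ell$, which is simple, and $F(y_0)=t_0$. The geometric monodromy group is generated by an $n$-cycle and a transposition whose product has two cycles of coprime lengths. It is therefore $S_n$.

For a root $\alpha$ of $T$, put $y=-a\alpha^m/b$. Then $1-y=-\alpha^n/b$ and $F(y)=t$. Since $\gcd(m,n)=1$, the root $\alpha$ is determined by $y$ and lies in $K(y)$. A multiple root has $y=y_0$, so an inseparable $T$ has a linear factor.

Until the end of the proof of Theorem \ref{thm:excess}, $T$ is separable and $g\in K[x]$ is a monic factor of degree $k$, with $3\le k\le n/2$. The map $\alpha\mapsto y$ is then a Galois-equivariant bijection from the roots of $T$ to $\Omega=F^{-1}(t)$, and $\tau\ne1$. Let $S\subset\Omega$ correspond to the roots of $g$. If $u=\alpha'/\alpha$ is a ratio of distinct roots, then
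\begin{equation}\label{eq:ratio}
u^m=\frac{y'}{y},\qquad u^n=\frac{1-y'}{1-y},\qquad y=\frac{u^n-1}{u^n-u^m}.
\end{equation}
The last denominator is nonzero, since otherwise $u^n=u^m=1$.

\begin{lem}\label{lem:ratio}
Every ratio $u$ of roots of $T$ satisfies $h(u)\le2(H+1)/n$.
\end{lem}

\begin{proof}
At a finite place, every root satisfies
\[|\alpha|_v\le\max\{|a|_v^{1/\ell},|b|_v^{1/n}\}=|b|_v^{1/n}\max\{1,|t|_v\}^{1/(n\ell)}.\]
At an infinite place the same holds with an extra factor $2^{1/\ell}$. Summing over places, the projective point $(\alpha:\alpha')$ has height at most $(H+\log2)/\ell$.
\end{proof}

\begin{lem}\label{lem:lehmer}
For every $\epsilon>0$, we have $H+1\gg_\epsilon nk^{-1-\epsilon}$.
\end{lem}

\begin{proof}
By \cite{AD}, if $u_1,\dots,u_r$ are multiplicatively independent and generate a number field of degree $d$, then $\prod h(u_i)\gg_{r,\eta}d^{-1-\eta}$ for every $\eta>0$. Fix $r,\eta$ with $(1+1/r)(1+\eta)\le1+\epsilon$. If $g$ has roots $\alpha_0,\dots,\alpha_r$ for which the $\alpha_i/\alpha_0$ are multiplicatively independent, then $d\ll k^{r+1}$, and Lemma \ref{lem:ratio} gives the result.

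Suppose there are no such roots. At most two roots of $T$ have a given complex absolute value, since $|\alpha|$ determines both $|y|$ and $|1-y|$. The images in $\overline\Q^*\otimes\Q$ of the roots of an irreducible factor of $g$ span an affine space of dimension less than $r$. A finite group of affine transformations permutes them transitively. Finite subgroups of $\mathrm{GL}_r(\Q)$ have bounded order, and each image comes from at most two roots. Hence every irreducible factor of $g$ has degree $O_r(1)$. As $k\ge3$, some ratio of roots of $g$ is not a root of unity. Its height is $\gg_r1$ by Northcott's theorem, and Lemma \ref{lem:ratio} gives $H+1\gg_rn$.
\end{proof}

\begin{lem}\label{lem:prime}
If $n=p$ is a prime unramified in $K$, then condition \textup{(c)} holds.
\end{lem}

\begin{proof}
Suppose $v\mid p$ and $|t|_v<1$. Then all roots have order $\ord_v(b)/p$. Since $\ord_v(g(0))$ is an integer and $p\nmid k$, we have $p\mid\ord_v(b)$. After scaling, $b$ is a unit and $p\mid a$ in $K_v$. Choose a unit $c\in K_v$ with $c^p\equiv-b\pmod p$, and write $T(X+c)=\sum A_iX^i$. Then $p\mid A_i$ for $i<p$, and
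\[2cA_2-(m-1)A_1=p(p-m)c^{p-1}.\]
So the least $i$ with $\ord_v(A_i)=1$ is at most $2$. The Newton polygon has a side from $(i,1)$ to $(p,0)$, which gives an irreducible factor over $K_v$ of degree at least $p-2$. This contradicts the existence of $g$.
\end{proof}

Finally, we describe $F$ near $0$ and $\infty$ at a finite place $v$. If $z\in\C_v^*$ and $|z|_v\ne1$, the Newton polygon divides $F^{-1}(z)$ into \emph{clusters}. There is one cluster if $|z|_v<1$, and there are two if $|z|_v>1$. Their sizes $s$, and a coordinate $x$ on each, are as follows:
\begin{equation}\label{eq:clusters}
\begin{array}{llll}
|z|_v<1: & s=n, & x=y, & x^n=z(1-x)^m,\\
|z|_v>1: & s=m, & x=1-y, & x^m=z^{-1}(1-x)^n,\\
|z|_v>1: & s=\ell, & x=1/y, & x^\ell=(-1)^mz^{-1}(1-x)^{-m}.
\end{array}
\end{equation}
In each case $x^s=\pm z^{\pm1}(1-x)^q$ for an integer $q$, and $-\log|x|_v=|\log|z|_v|/s$. Put
\[\theta_v(s)=\begin{cases}0&\text{if }p\nmid s,\\ -\log|s|_v+\frac{\log p}{p-1}&\text{if }p\mid s.\end{cases}\]
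Note that $\theta_v(s)\le-2\log|s|_v$. The binomial series $\xi=x(1-x)^{-q/s}$ is an automorphism of the disc $\log|x|_v<-\theta_v(s)$, and $\xi^s=\pm z^{\pm1}$. Thus, when $|\log|z|_v|>s\theta_v(s)$, the group $\mu_s$ acts simply transitively on the cluster by multiplying $\xi$. If $p\nmid s$, then $\xi\in\Z_p[[x]]$, so $\xi$ commutes with the local Galois action.

\section{Factors of bounded degree}

\begin{prop}\label{prop:bounded}
Fix $k_0$. If $k\le k_0$ and $n$ is large in terms of $K$ and $k_0$, then $H\gg_{k_0}n$ and $\ex(\tau)\ge H/2$.
\end{prop}

\begin{proof}
In this proof, constants may depend on $k_0$. Lemma \ref{lem:lehmer} gives $H\gg n$. Hence $L=o(H)$, and every ratio of roots has height $o(H)$ by Lemma \ref{lem:ratio}.

Let $M$ be the field generated over $K$ by the ratios of the roots of $g$. By \eqref{eq:ratio}, it contains $S=\{y_1,\dots,y_k\}$. Each ratio has bounded degree, so its minimal polynomial over $\Z$ has discriminant $e^{o(H)}$ in absolute value. Call a finite place $w$ of $M$ \emph{good} if it is unramified over $K$ and does not divide $nm\ell$. The other finite places contribute $o(H)$ to $\rad(\tau)$.

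We first bound the contribution of good places with $|\tau|_w=|t|_w\ne1$. From $F(y_i)=t$ we get $|1/y_i|_w\le\max\{1,|t|_w^{-1/n}\}$, with an extra factor $2$ at infinite places. Therefore
\[h(y_i)\le H+O(1),\qquad h(1/y_1-1/y_2)\le H+O(1).\]
If $|t|_w<1$, then $y_1$ vanishes at $w$. If $|t|_w>1$ and $y_1,y_2$ lie in the same cluster, then $1/y_1-1/y_2$ vanishes at $w$. If they lie in different clusters, then $\alpha_2/\alpha_1$ is not a unit at $w$. These places therefore contribute at most $2H+o(H)$ to $\rad(\tau)$.

Next put $\delta_{i,w}=\log^+|y_i-y_0|_w^{-1}$. Since $nH=h(F(y_i))\le nh(y_i)+m\log2$, we have
\[\sum_w\delta_{i,w}=h(y_i-y_0)\ge H-o(H).\]
Let $b_w=-\log|nm\ell|_w$ for finite $w$ and $b_w=3L$ for infinite $w$, so that $\sum_wb_w=O(L)$. The numbers $\tau$ and $\alpha_j/\alpha_i$ are monomials, with exponents $O(n)$, in the quantities $y/y_0$ and $(1-y)/(1-y_0)$. For $\tau$ we may take $y$ to be any one $y_i$, and for $\alpha_j/\alpha_i$ we take $y\in\{y_i,y_j\}$ and use \eqref{eq:ratio}. It follows that
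\[\lambda_w\ge\max_i\delta_{i,w}-O(b_w),\qquad \min\{\delta_{i,w},\delta_{j,w}\}\le\log^+|\alpha_j/\alpha_i-1|_w^{-1}+O(b_w)\quad(i\ne j).\]
Summing the second inequality over $w$ gives
\[\sum_w\max_i\delta_{i,w}\ge\sum_w\Bigl(\sum_i\delta_{i,w}-\sum_{i<j}\min\{\delta_{i,w},\delta_{j,w}\}\Bigr)\ge kH-o(H).\]
At a good place, $F/t_0-1$ has integral Taylor coefficients at $y_0$ and vanishes there to order two. Thus $\lambda_w\ge2\delta_{i,w}$. Both $\lambda_w$ and $\delta_{i,w}$ are multiples of $N_w$, so $\lambda_w-N_w\ge\max_i\delta_{i,w}$ whenever $\lambda_w>0$. By \eqref{eq:sums},
\[\ex(\tau)\ge kH-2H-o(H)\ge H/2.\qedhere\]
\end{proof}

\section{The Hodge index theorem and multiple prime divisors}

Call a finite place $v$ of $K$ \emph{simple} if $v\nmid nm\ell$ and $\ord_v(\tau-1)=1$. Set
\[\Xi=\sum_{v\text{ not simple}}\lambda_v,\]
where the infinite places are included. In this section we bound $\Xi$ from below by a sum of local terms.

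Let $\varphi:\Omega\to\mathbb R$ be the function $1_S-k/n$, rescaled so that $\sum\varphi^2=1$. Then $\sum\varphi=0$ and $\varphi^2\le1/k$. On $\Omega^4$ define
\[\Psi(\omega_1,\dots,\omega_4)=\varphi(\omega_1)\cdots\varphi(\omega_4).\]
Let $\overline\Psi$ be the average of $\Psi$ under the diagonal action of $S_n$, and put
\[D=\Psi-\overline\Psi,\qquad \beta=\|\overline\Psi\|^2.\]
Norms and inner products are taken with respect to counting measure. We have $\|D\|\le\|\Psi\|=1$.

The sum of $\Psi$ over an $S_n$-orbit is a linear combination of $(\sum\varphi^2)^2=1$ and $\sum\varphi^4\le1/k$ with bounded coefficients. The orbit of constant quadruples has size $n$ and sum $\sum\varphi^4$. The other orbits have size at least $n(n-1)$. Hence
\begin{equation}\label{eq:beta}
\beta\ll\frac1{nk},\qquad\text{and}\qquad \sum_{Q\ni\omega}D(Q)^2\ll\frac1k\quad\text{for each }\omega\in\Omega.
\end{equation}
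Here $Q\ni\omega$ means that some coordinate of $Q$ is $\omega$. The second bound holds because the corresponding sums for $\Psi$ and $\overline\Psi$ are at most $4/k$ and $4\beta/n$.

Let $Y$ be the normalization of the fibre product of four copies of $F:\PP^1\to\PP^1$, with its map $z:Y\to\PP^1$. The fibre over $t$ is $\Omega^4$ and is unramified. The geometric components of $Y$ correspond to the $S_n$-orbits on $\Omega^4$. So $D$ is a Galois-invariant real divisor on $Y$, of degree zero on each component.

For each place $v$, let $Y_v$ be the associated Riemann surface or Berkovich curve over $\C_v$; see \cite{Thuillier} for potential theory on the latter. Normalize the Laplacian by $\Delta(-\log|f|_v)=\operatorname{div}(f)$. Choose $G_v$ with $\Delta G_v=D$, and define
\[\cE_v=\sum_{Q\in\Omega^4}D(Q)\lim_{P\to Q}\bigl(G_v(P)+D(Q)\log|z(P)/t-1|_v\bigr).\]
This is N\'eron's local self-pairing of $D$ for the local parameter $z/t-1$, with the sign of an intersection number \cite[\S5]{Gross}. As $D$ is Galois-invariant, it does not depend on the embedding of $\overline K$ in $\C_v$. It vanishes for almost all $v$. The sum over $v$ is the negative of the N\'eron--Tate self-pairing of $D$ \cite{Faltings,Hriljac,Gross}. Therefore
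\begin{equation}\label{eq:hodge}
\sum_v\cE_v\le0.
\end{equation}

Write $B(r)$ for the disc $|z/t-1|_v<r$. Let $r_v=1$ for finite $v$, and $r_v=1/2$ for infinite $v$. Call a continuous function $f:Y_v\to\mathbb R$ \emph{admissible} if $\Delta f$ is a finite signed measure, with finite support when $v$ is finite. On admissible functions, the form $\int f_1\Delta f_2$ is symmetric and positive semidefinite. A \emph{test function} is an admissible function which is harmonic on $z^{-1}B(r_v)$. Put
\[\cG(f)=2\sum_QD(Q)f(Q)-\int f\Delta f,\qquad \gamma_v=\sup_{f\text{ a test function}}\cG(f)\ge0.\]

\begin{lem}\label{lem:sweep}
For each $Q\in\Omega^4$ choose $0<r_Q\le r_v$, and let $U_Q$ be the connected component of $z^{-1}B(r_Q)$ containing $Q$. Suppose that $r_Q=r_{Q'}$ and $D(Q)=D(Q')$ whenever $U_Q$ meets $U_{Q'}$. Then
\[\cE_v\ge\gamma_v+\sum_QD(Q)^2\log r_Q.\]
\end{lem}

\begin{proof}
Any two of the $U_Q$ are equal or disjoint. Let $U$ be their union. Define $f_0=D(Q)\log(r_Q/|z/t-1|_v)$ on $U_Q$, and $f_0=0$ outside $U$. Then $\Delta f_0=D-\nu$, where $\nu$ is a measure supported outside $U$. The function $f_1=G_v-f_0$ is admissible, $\Delta f_1=\nu$, and
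\[\cE_v=\sum_QD(Q)^2\log r_Q+\sum_QD(Q)f_1(Q).\]
If $f$ is admissible and harmonic on $U$, then $\int f\Delta f_0=\int f_0\Delta f=0$. Hence $\sum D(Q)f(Q)=\int f\Delta f_1$. Applying this both to $f_1$ and to a test function $f$, we find
\[\sum_QD(Q)f_1(Q)-\cG(f)=\int(f_1-f)\Delta(f_1-f)\ge0.\qedhere\]
\end{proof}

If $v$ is finite, $|t|_v\ne1$, and $\omega\in\Omega$ lies in a cluster of size $s$, put
\[\kappa_v(\omega)=\min\{-\log|s|_v,\ \Lambda_v/s\}.\]
At all other places put $\kappa_v(\omega)=0$. Define
\[W_v=\sum_QD(Q)^2\max_{\omega\in Q}\kappa_v(\omega).\]
Then $W_v=0$ unless $v\mid nm\ell$, and $\sum_vW_v\le3L$.

\begin{prop}\label{prop:hodge}
We have $\displaystyle\sum_v\gamma_v\le\sum_vW_v+O(\Xi/k+\log L)$.
\end{prop}

\begin{proof}
Let $\eta_v=\log2$ for infinite $v$, let $\eta_v=(\log p)/(p-1)$ for $v\mid nm\ell$, and let $\eta_v=0$ otherwise. Then $\sum_v\eta_v\ll\log L$. By \eqref{eq:hodge}, it suffices to prove that
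\begin{equation}\label{eq:local}
\cE_v\ge\gamma_v-W_v-\eta_v-O(\lambda_v/k)
\end{equation}
for all $v$, and that $\cE_v\ge\gamma_v$ for simple $v$.

Suppose that the branch of $F^{-1}$ through each $\omega\in\Omega$ is analytic on $B(r(\omega))$, where $r(\omega)\le r_v$. Take $r_Q=\min_{\omega\in Q}r(\omega)$. Each $U_Q$ then maps isomorphically onto $B(r_Q)$. If $U_Q$ meets $U_{Q'}$ and $r_Q\le r_{Q'}$, then $U_Q\subset U_{Q'}$, so $Q=Q'$. Thus Lemma \ref{lem:sweep} applies. In view of \eqref{eq:beta}, inequality \eqref{eq:local} follows if
\begin{equation}\label{eq:radii}
-\log r(\omega)\le\kappa_v(\omega)+\eta_v+2e(\omega),\qquad\text{where } e(\omega)\ge0,\quad \sum_{\omega\in\Omega} e(\omega)\le\lambda_v.
\end{equation}

For infinite $v$, the only branch value that can lie in $B(1/2)$ is $t_0$. We may take $r(\omega)=1/2$ for all but at most two $\omega$. For those we take $r(\omega)=\min\{1/2,|1/\tau-1|_v\}\ge e^{-\lambda_v}/2$. This gives \eqref{eq:radii}.

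Let $v$ be finite and $y\in\Omega$. Choose $\rho\in\C_v$ with $|\rho|_v=\min\{|y|_v,|1-y|_v\}$. The series $F(y+\rho X)/t=1+\sum_{j\ge1}g_jX^j$ has integral coefficients. Its derivative is the product of $c_0+c_1X$ and an integral power series with constant term $1$, where
\[c_0=\frac{\rho(n-\ell y)}{y(1-y)},\qquad c_1=-\frac{\ell\rho^2}{y(1-y)}.\]
Let $\Theta=\max\{|c_0|_v,|c_1|_v\}$. If $|t|_v=1$, then $y$ and $1-y$ are units, and $\Theta=1$. In each case of \eqref{eq:clusters}, the pairwise coprimality of $n,m,\ell$ gives $\Theta=\max\{|s|_v,|x|_v\}$. So $\Theta=e^{-\kappa_v(y)}$ in all cases. Moreover $|c_0|_v=\Theta e^{-e(y)}$, where we define
\[e(y)=\log^+\bigl(|\rho|_v/|y-y_0|_v\bigr).\]
We have $|g_j|_v\le\Theta e^{(j-1)\eta_v}$. For $v\nmid nm\ell$ this is integrality, and otherwise it follows from $|jg_j|_v\le\Theta$. The linear term therefore dominates the higher terms on $\log|X|_v<-e(y)-\eta_v$. Hence this disc maps isomorphically onto $B(r(y))$, where $-\log r(y)=\kappa_v(y)+\eta_v+2e(y)$.

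To bound $\sum e(y)$, choose $\rho_0$ with $|\rho_0|_v=\min\{|y_0|_v,|1-y_0|_v\}$. The points $y\in\Omega$ with $e(y)>0$ correspond to the zeros of
\begin{equation}\label{eq:series}
F(y_0+\rho_0X)/t_0-\tau
\end{equation}
in the open unit disc, and such a zero has $|X|_v=e^{-e(y)}$. If there is one, the series has integral coefficients. Its constant term is $1-\tau$, so the product of the absolute values of these zeros is at least $|1-\tau|_v$. This proves \eqref{eq:radii}.

Finally let $v$ be simple. Then $p$ is odd, since $nm\ell$ is even. With $\rho_0=1$, the series \eqref{eq:series} has constant term of order $1$, no linear term, and a unit as its quadratic coefficient. So exactly two points of $\Omega$ have $e(y)>0$, and they are conjugate over $K_v$. In particular $\varphi$ takes the same value at both. The other branches of $F^{-1}$ are analytic on $B(1)$. Thus $\varphi$ is constant on the part of $\Omega$ in any one component of $F^{-1}B(1)$. It follows that $D$ is constant on the part of $\Omega^4$ in any one component of $z^{-1}B(1)$. Lemma \ref{lem:sweep} with all $r_Q=1$ gives $\cE_v\ge\gamma_v$.
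\end{proof}

\section{Lower bounds for the local terms}

We first construct test functions supported near $z=0$ or $z=\infty$. Let $V\subset\PP^1$ be one of the discs $|z|_v<R_0$ or $|z|_v>R_0$, and suppose $t\in V$. The \emph{depth} of a point of $V$ is $|\log(|z|_v/R_0)|$. The connected components of $z^{-1}V$ partition $\Omega^4$ into \emph{cells}. Let $\Pi$ be the operator that averages a function over each cell.

Choose $\delta\ge0$ at most the depth of $t$. If $v$ is infinite, require the depth of $t$ to be at least $\delta+1$. On each component of $z^{-1}V$, let $f$ be the value of $\Pi D$ on its cell, multiplied by $\min\{\delta,\mathrm{depth}(z)\}$. Put $f=0$ elsewhere. This is a test function. The degree of a component over $V$ is the size of its cell, so
\[\int f\Delta f=\delta\|\Pi D\|^2=\sum_QD(Q)f(Q).\]
Since each cell lies in an $S_n$-orbit, we get
\begin{equation}\label{eq:cusp}
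\cG(f)=\delta\bigl(\|\Pi\Psi\|^2-\beta\bigr).
\end{equation}

Averaging over a coarser partition can only decrease the norm. So if every cell lies in an orbit of a subgroup $\Gamma\subset S_n$, then
\begin{equation}\label{eq:average}
\|\Pi\Psi\|^2\ge A(\Gamma):=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\langle\sigma\varphi,\varphi\rangle^4.
\end{equation}
All terms of this sum are nonnegative. Hence $A(\Gamma)\ge1/j$ if a subgroup of index $j$ fixes $\varphi$. In particular $A(\Gamma)\ge1/|\Gamma|$.

For $C\subset\Omega$, write
\[w_C=\sum_{\omega\in C}\varphi(\omega)^2,\qquad a_C=\sum_{\omega\in C}\varphi(\omega).\]
Suppose $\Gamma=\Gamma_1\times\Gamma_2$, where the factors are generated by disjoint cycles of lengths $m$ and $\ell$, with supports $C_1$ and $C_2$. The mean of $\langle\sigma\varphi,\varphi\rangle$ over $\Gamma_2$ is $w_{C_1}+a_{C_2}^2/\ell\ge w_{C_1}$, and similarly for $\Gamma_1$. Keep only the terms of \eqref{eq:average} with $\sigma\in\Gamma_1\cup\Gamma_2$. By the inequalities of Jensen and Cauchy--Schwarz, and since $w_{C_1}+w_{C_2}=1$,
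\begin{equation}\label{eq:twocycles}
A(\Gamma)\ge\frac{w_{C_1}^4}m+\frac{w_{C_2}^4}\ell-\frac1{m\ell}\ge\frac1{4n}-\frac1{m\ell}.
\end{equation}
Put $\beta'=\beta+1/(m\ell)$.

\begin{lem}\label{lem:finite}
Let $v$ be finite, with $|t|_v\ne1$, and let $j=|\ord_v(t)|$.
\begin{enumerate}
\item[(i)] If $v\nmid nm\ell$, then $\gamma_v\ge N_v-\beta\Lambda_v$.
\item[(ii)] If $|t|_v<1$, then $\gamma_v\ge\Lambda_v/n-\theta_v(n)-\beta\Lambda_v$.
\item[(iii)] If $|t|_v>1$, then $\gamma_v\ge\Lambda_v/(4n)-\theta_v(m\ell)/4-\beta'\Lambda_v$.
\item[(iv)] If $C$ is a cluster of size $s$, then $\gamma_v\ge\Lambda_v\bigl((a_C^2/s)^4-\beta\bigr)$.
\item[(v)] If in addition $d=\gcd(s,j)$ is prime to $p$, then $\gamma_v\ge\Lambda_v(w_C^4/d-\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (ii) let $V$ be the disc $\log|z|_v<-n\theta_v(n)$, and for (iii) let it be $\log|z|_v>n\theta_v(m\ell)$. If $t\notin V$, the claimed bound is at most zero. Suppose $t\in V$. On a component of $z^{-1}V$, each of the four coordinates stays in one cluster. For two coordinates in the same cluster, the ratio of their values of $\xi$ lies in $\mu_s$, and so is constant. Each cell therefore lies in an orbit of $\Gamma=\mu_n$ or $\Gamma=\mu_m\times\mu_\ell$, respectively. Now (ii) and (iii) follow from \eqref{eq:cusp}--\eqref{eq:twocycles}, with $\delta$ the depth of $t$.

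If $v\nmid nm\ell$, this depth is $\Lambda_v=jN_v$. Since $\xi^s=\pm t^{\pm1}$, inertia acts on $\Omega$ through the subgroup of $\Gamma$ of index $\gcd(|\Gamma|,j)\le j$. It fixes $\varphi$, so $A(\Gamma)\ge1/j$. This proves (i).

For (iv) and (v), take $R_0=1$ and $\delta=\Lambda_v$. The set $C^4$ is a union of cells, so $\|\Pi\Psi\|^2\ge a_C^8/s^4$. This proves (iv).

For (v), use the coordinate $x$ of \eqref{eq:clusters}, and choose $\rho$ with $\rho^s=\pm t^{\pm1}$, with the signs occurring there. As $x$ runs over $C$, the reductions of $x/\rho$ are the roots of $X^s-1$, counted with multiplicity. The reduction of $(x/\rho)^{s/d}$ thus divides $C$ into $d$ blocks of size $s/d$, labelled by $\mu_d$. Inertia preserves each block, because $x^{s/d}$ has integral order $j/d$. Its orbits have size at least $s/d$, because $\ord_v(x)=j/s$ has denominator $s/d$. So the blocks are inertia orbits, and $\varphi$ is constant on each.

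For two coordinates $x,x'$ in this cluster, the reduction of $(x/x')^{s/d}$ lies in $\mu_d$ and is constant on components of $z^{-1}V$. On a cell in $C^4$, the four labels are therefore determined up to a common translation. Averaging over these $d$ translations gives a mean of $d$ fourth powers, as in \eqref{eq:average}, and the identity contributes $w_C^4$. Hence $\|\Pi\Psi\|^2\ge w_C^4/d$.
\end{proof}

At an infinite place there is a further contribution, even when $|t|_v=1$. It arises because the monodromy around $t_0$ moves only two points of $\Omega$.

\begin{lem}\label{lem:infinite}
If $v$ is infinite, then $\gamma_v\ge\frac45\log k+\max\{0,J_v\}-O(1)$, where
\[J_v=\begin{cases}\Lambda_v/n-\beta\Lambda_v&\text{if }|t|_v\le1,\\ \Lambda_v/(4n)-\beta'\Lambda_v&\text{if }|t|_v>1.\end{cases}\]
\end{lem}

\begin{proof}
Write $z=te^\zeta$, and let $R=2\pi(\lfloor k^{4/5}\rfloor+\frac12)$. The disc $|\zeta|<3R$ contains $O(R)$ points with $z=t_0$, and the monodromy of $F$ around each is a transposition. So for all but $O(R)$ points $\omega\in\Omega$, the branch $y_\omega(\zeta)$ of $F^{-1}(te^\zeta)$ through $\omega$ is holomorphic on this disc. Let $\Omega'$ be the set of such $\omega$. Each $Q\in(\Omega')^4$ gives a map $\iota_Q$ from the disc to $Y_v$, with $\iota_Q(0)=Q$ and $z(\iota_Q(\zeta))=te^\zeta$. This map is a local isomorphism, and $z$ is unramified on its image.

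Let $\psi(\zeta)=\min\{\log R,\log^+(R/|\zeta|)\}$. Then $\Delta\psi=\nu_1-\nu_R$, where $\nu_r$ is the uniform probability measure on $|\zeta|=r$. Define
\[f(P)=\sum_{Q\in(\Omega')^4}\Psi(Q)\sum_{\iota_Q(\zeta)=P}\psi(\zeta).\]
This is a test function, because $\psi$ is harmonic on the open unit disc about each point of $2\pi i\Z$.

For an integer $j$ with $|2\pi j|\le2R$, let $\pi_j:\Omega'\to\Omega$ be the injection $\omega\mapsto y_\omega(2\pi ij)$. Put
\[A_j=\sum_{\omega\in\Omega'}\varphi(\omega)\varphi(\pi_j\omega),\]
and let $B_j$ be the same sum restricted to those $\omega$ with $\pi_j\omega\in\Omega'$. Then $|A_j-B_j|\ll R/k$ and $A_0=B_0=1-O(R/k)$.

Suppose that $|\zeta|\le R$, $|\zeta+2\pi ij|\le R$, and $Q,Q'\in(\Omega')^4$. By uniqueness of lifts, $\iota_Q(\zeta+2\pi ij)=\iota_{Q'}(\zeta)$ if and only if $Q'=\pi_jQ$. Consequently
\begin{align*}
\sum_Q\Psi(Q)f(Q)&=\sum_jA_j^4\,\psi(2\pi ij),\\
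\int f\Delta f&=\sum_jB_j^4\int\psi(\zeta+2\pi ij)\,d(\nu_1-\nu_R)(\zeta)\le\sum_jB_j^4\,\psi(2\pi ij).
\end{align*}
The last step uses the mean value property and $\psi\ge0$. We have $\sum_j\psi(2\pi ij)\ll R$. By Cauchy--Schwarz and \eqref{eq:beta}, $|\sum\overline\Psi(Q)f(Q)|\ll R\sqrt\beta\ll R/k$. For real $A,B$ we also have $2A^4-B^4\ge-O((A-B)^4)$. Applying this to the terms with $j\ne0$ gives
\[\cG(f)\ge A_0^4\log R-O(R^5/k^4+R/k)=\tfrac45\log k-O(1).\]

This proves the lemma if $\Lambda_v\le2n$. Otherwise, let $f'$ be the test function of \eqref{eq:cusp} with $R_0=|t_0|_v$ and $\delta=\Lambda_v-2n$. Since $0\le\log|t_0|_v\le n$, the depth of $t$ is at least $\delta+n$. The disc $V$ contains just one branch value, so the cells are the orbits of the local monodromy at $0$ or $\infty$. By \eqref{eq:average} and \eqref{eq:twocycles}, $\cG(f')\ge J_v-O(1)$. As $R<n$, the function $f'$ is constant on the image of $|\zeta|\le R$ under each $\iota_Q$. Thus $\int f'\Delta f=0$, and $\cG(f+f')=\cG(f)+\cG(f')$.
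\end{proof}

\section{Uniform bounds on reducible trinomials}

\begin{prop}\label{prop:xi}
There are constants $k_1,C_1$, depending only on $K$, with the following property. Suppose that $k\ge k_1$, and that $H\ge C_1L$ or one of \textup{(a)--(c)} holds. Then $\Xi\gg k(H+L)$.
\end{prop}

\begin{proof}
By \eqref{eq:sums} and \eqref{eq:beta}, $\beta\sum_v\Lambda_v\ll H/k$. Lemmas \ref{lem:finite}(ii) and \ref{lem:infinite} therefore give $\sum_v\gamma_v\ge H-O(H/k+L)$. If $k_1$ is large, Proposition \ref{prop:hodge} yields $H\ll\Xi/k+L$. This proves the result when $H\ge C_1L$, for a suitable $C_1$.

Now suppose $H<C_1L$. We must show that $\Xi\gg kL$, so we may assume $\Xi\le kL$. By Proposition \ref{prop:hodge}, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_v(\gamma_v-W_v)\gg L.
\end{equation}
Lemma \ref{lem:lehmer} gives $k=n^{1-o(1)}$, and hence $\beta\sum_v\Lambda_v=o(1)$. Every place has weight at least $1/[K:\Q]$, so Proposition \ref{prop:hodge} also gives
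\begin{equation}\label{eq:apriori}
\gamma_v\ll L\qquad\text{for every }v.
\end{equation}

Let $v$ be finite with $\Lambda_v\ge\sqrt n$, and let $C$ be a cluster of size $s$. By \eqref{eq:apriori} and Lemma \ref{lem:finite}(iv), $a_C^2/s\ll n^{-1/9}$. The function $\varphi$ takes two values of opposite signs, so $\varphi^2=1/n+c_0\varphi$ for a constant $c_0$ with $|c_0|\le k^{-1/2}$. Summing over $C$, we obtain
\begin{equation}\label{eq:balance}
w_C=s/n+O(n^{-1/20})\qquad\text{if }\Lambda_v\ge\sqrt n.
\end{equation}

\emph{Conditions \textup{(a)} and \textup{(c)}.} By Lemma \ref{lem:prime}, we may assume (c). Then $\theta_v(n)=0$ at every finite place with $|t|_v<1$. Also $W_v=0$ outside the set $\mathcal P$ of places $v\mid m\ell$ with $|t|_v>1$. Lemmas \ref{lem:finite}(ii) and \ref{lem:infinite} give
\begin{equation}\label{eq:gain}
\sum_{v\notin\mathcal P}(\gamma_v-W_v)\ge H+\tfrac45L-o(L).
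\end{equation}

Let $v\in\mathcal P$. Let $s\in\{m,\ell\}$ be the cluster size divisible by $p$, and let $C$ be the other cluster. Put
\[q_v=(n-s)/n,\qquad \kappa_v=\min\{-\log|s|_v,\Lambda_v/s\}.\]
Quadruples in $C^4$ do not contribute to $W_v$, so $W_v\le(1-w_C^4+o(1))\kappa_v$. Lemma \ref{lem:finite}(v) applies to $C$, with $d\le n-s$. Since $\Lambda_v\ge s\kappa_v$, it gives $\gamma_v\ge w_C^4\kappa_vs/(n-s)-\beta\Lambda_v$. Thus
\[W_v-\gamma_v\le\bigl(1-w_C^4/q_v+o(1)\bigr)\kappa_v+\beta\Lambda_v.\]
By convexity, $w_C^4/q_v\ge q_v^3-4|w_C-q_v|$. We have $w_C=q_v+o(1)$ if $\Lambda_v\ge\sqrt n$, by \eqref{eq:balance}. The same holds if $s<n^{3/4}$, since then $1-w_C\le s/k=o(1)$. In the remaining case, $W_v\le\kappa_v\le n^{-1/4}$. Summing over the $O(L)$ places in $\mathcal P$, we get
\[\sum_{v\in\mathcal P}(W_v-\gamma_v)\le\sum_{v\in\mathcal P}(1-q_v^3)\kappa_v+o(L).\]
On the other hand, $H\ge\sum_{v\in\mathcal P}\Lambda_v/n\ge\sum_{v\in\mathcal P}(1-q_v)\kappa_v$. The sum of $\kappa_v$ over the places in $\mathcal P$ dividing $m$ is at most $L$, and likewise for $\ell$. With $q=m/n$, it follows that
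\[\sum_{v\in\mathcal P}(W_v-\gamma_v)\le H+\bigl(q-q^3+(1-q)-(1-q)^3\bigr)L+o(L)\le H+\tfrac34L+o(L).\]
Together with \eqref{eq:gain}, this proves \eqref{eq:goal}, because $\frac45>\frac34$.

\emph{Condition \textup{(b)}.} Here $m\ge n/L$, so $\beta'\sum_v\Lambda_v=o(1)$. We claim that if $v\mid m\ell$, $|t|_v>1$ and $p>L^6$, then $\Lambda_v<\sqrt n$.

Suppose not. By \eqref{eq:balance}, both clusters have $w_C\ge1/(2L)$. Also $j=|\ord_v(t)|\ge\sqrt n/L$. If $p\mid j$, the cluster of size prime to $p$ has $d=\gcd(s,j)\le j/p$. If $p\nmid j$, then $\gcd(m,j)$ and $\gcd(\ell,j)$ are coprime divisors of $j$, both prime to $p$, and one of them is at most $\sqrt j$. In either case, Lemma \ref{lem:finite}(v) gives
\[\gamma_v\ge(2L)^{-4}N_v\min\{p,\sqrt j\}-o(1)\gg L^2.\]
This contradicts \eqref{eq:apriori} and proves the claim.

The places in the claim therefore contribute $o(1)$ to both $\sum W_v$ and $\sum\Lambda_v/n$. At every other finite place with $|t|_v>1$, Lemma \ref{lem:finite}(iii) gives
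\[\gamma_v-W_v\ge\frac{\Lambda_v}{4n}+\frac32\log|m\ell|_v-\beta'\Lambda_v.\]
By (b), the sum of $-\log|m\ell|_v$ over these places is at most $L/100$. Finally,
\[\sum_{|t|_v<1}W_v\le\min\{L,H\}\le\tfrac34L+\tfrac14H.\]
Adding the contribution of Lemma \ref{lem:infinite} and using \eqref{eq:sums}, we obtain
\[\sum_v(\gamma_v-W_v)\ge\tfrac45L+\tfrac14H-\tfrac3{200}L-\tfrac34L-\tfrac14H-o(L)=\bigl(\tfrac7{200}-o(1)\bigr)L.\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excess}]
Let $Z$ be the sum of $N_v$ over the finite places $v\nmid nm\ell$ with $|t|_v\ne1$. Away from $nm\ell$, these are the zeros and poles of $\tau$. By Lemma \ref{lem:finite}(i) and Proposition \ref{prop:hodge},
\[Z\ll\Xi/k+L+H/k.\]
A simple place has $\lambda_v=N_v$. Any other finite place $v\nmid nm\ell$ with $\lambda_v>0$ has $N_v\le\lambda_v/2$. Hence \eqref{eq:sums} gives
\[\ex(\tau)\ge\Xi/2-Z-O(L)\ge\Xi/2-O(\Xi/k+H+L).\]
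Take $C\ge C_1$. By Proposition \ref{prop:xi}, there is a $k_0=k_0(K)$ such that $\ex(\tau)\gg k(H+L)$ whenever $k>k_0$. For $k\le k_0$, the same bound follows from Proposition \ref{prop:bounded}.

For the second assertion, note that $h(\tau)\le h(t)+h(t_0)\le n(H+L)$. Lemma \ref{lem:lehmer} with $\epsilon=1$ gives $k^2(H+L)\gg n$. Therefore
\[k(H+L)\gg\sqrt{n(H+L)}\ge\sqrt{h(\tau)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An inseparable $T$ has a linear factor, so let $T$ be separable. Suppose it has a factor of degree between $3$ and $n-3$. Replacing this factor by its cofactor if necessary, we may apply Theorem \ref{thm:excess}. It gives $h(\tau)\ge\ex(\tau)\ge c\log n$ and $\ex(\tau)\ge c\sqrt{h(\tau)}$. For large $n$, this contradicts Conjecture \ref{conj:abc}.

So no such factor exists. If all irreducible factors had degree at most $2$, some product of them would have degree $3$ or $4$. Hence $T$ has an irreducible factor of degree at least $n-2$.
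\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abc}]
We may assume $\epsilon<1/4$. A factor of degree between $\epsilon n$ and $n/2$ would give
\[\ex(\tau)\ge c\epsilon n(H+L)\ge c\epsilon h(\tau),\qquad h(\tau)\ge c\epsilon n\log n.\]
For large $n$, this contradicts the $abc$-conjecture. If every irreducible factor had degree less than $\epsilon n$, some product of them would have degree in this range. So there is an irreducible factor of degree greater than $n/2$, and its cofactor has degree less than $\epsilon n$.
\end{proof}

\end{document}
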